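\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{One Cut Shows that Budget-feasible Maximum Nash Social Welfare\\ is Almost Envy-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wu, Li and Gan (IJCAI 2021) proved that an allocation of indivisible goods that maximizes the {\em Nash social welfare} (NSW) subject to budget constraints is Pareto optimal and $1/4$-approximately envy-free up to one good (EF1). They also proved that the ratio is at least $1/2-5/\kappa^{1/4}$ when every budget is at least $\kappa$ times the cost of every item.
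We give short, self-contained proofs of both theorems. Each proof lists the envied items, cuts the list once, and moves one piece.
For large budgets, this removes the classification of items, the fractional partition and the rounding used in the original proof.
It also gives the stronger ratio $1/2-1/(2\sqrt{\kappa})$, which we show is optimal up to an additive $O(1/\kappa)$.
\end{abstract}

\section{Introduction}

A rule for dividing goods should treat the agents fairly without wasting value.
Maximizing the {\em Nash social welfare} (NSW), the product of the agents' values, does well on both counts.
For indivisible goods and additive valuations, Caragiannis et al.~\cite{CKMPSW} showed that a Max-NSW allocation is Pareto optimal (PO) and {\em envy-free up to one good} (EF1).
The reason is short: if one agent envies another by more than one item, then moving a well-chosen item between them raises the product.

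Wu, Li and Gan~\cite{WLG} studied the same rule when items have costs and each agent's bundle must fit her budget.
An agent may now have to discard items in order to accept new ones, and the one-item argument fails.
They showed that Max-NSW allocations are nevertheless $1/4$-EF1, and, by a considerably longer argument, that they are $(1/2-5/\kappa^{1/4})$-EF1, where $\kappa$ is the smallest ratio of a budget to the cost of an item.

\subsection{Our Results}

We give simpler proofs of both main theorems of \cite{WLG}. The statement of the first is theirs.

\medskip
\noindent{\bf Main Result 1.} {\em Under arbitrary budgets, maximizing the NSW guarantees $\frac14$-EF1 and PO.}

\medskip
\noindent
For the second, the shorter proof gives a stronger statement.

\medskip
\noindent{\bf Main Result 2.} {\em With budget-cost ratio $\kappa$, maximizing the NSW guarantees $\big(\frac12-\frac{1}{2\sqrt\kappa}\big)$-EF1.}

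\medskip
\noindent
We also construct instances whose unique Max-NSW allocation has ratio $\frac12-\frac{1}{2\sqrt\kappa}+O(\frac1\kappa)$.
Hence both the exponent and the constant in the error term are optimal.

\paragraph{Technical Novelty.}
As in \cite{CKMPSW,WLG}, we suppose that agent $i$ strongly envies a set $T$ held by agent $j$, and raise the NSW by moving part of $T$. The difference lies in how this part is found.

For the ratio $1/4$, the proof in \cite{WLG} sorts $T$ by the values of $j$, deals it into two piles that are balanced for $j$, and lets $i$ choose. A second balancing procedure handles sub-additive valuations.
We exchange the roles: $i$ cuts and $j$ chooses. No sorting or balancing is needed, and the same few lines cover sub-additive valuations.

The larger saving is for large budgets.
The proof in \cite{WLG} separates heavy items from light ones and bounds the heavy items by an exchange argument.
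It then splits the light items fractionally into $\kappa^{1/4}$ parts of equal cost and equal value, rounds this partition, and applies a second exchange argument.
We avoid these steps by working with the {\em net value} of a set, which is its value to $i$ minus its cost, both suitably normalized.
Cost and value then need not be controlled separately, and it suffices to move the shortest prefix of a sorted list whose net value passes a threshold.
The last item of the prefix may overshoot the threshold by any amount, since it is the item that EF1 lets us ignore. Thus heavy items need no special treatment.

\subsection{Related Work}

The closest work is \cite{WLG}, whose arXiv version we use for comparison.
We keep one of its ingredients, an elementary bound on the value lost in freeing part of a budget. We prove it in full as Lemma~\ref{lem:room}, using a standard random shift.
We are not aware of another proof of their large-budget theorem, or of an earlier improvement of its rate.
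For identical valuations, Gan, Li and Wu~\cite{GLW} obtained the ratio $1-4/\kappa^{1/4}$.

Under matroid constraints, Cookson, Ebadian and Shah~\cite{CES} and Wang, Chen and Nong~\cite{WCN} showed that Max-NSW allocations are $1/2$-EF1. The latter paper also extends the ratio $1/4$ to independence systems.
Both papers have arguments that measure an item by its value minus that of the item it displaces, and our net value is an analogue of this difference for budgets.
Selecting items by comparing the gain of $i$ with the loss of $j$ comes from \cite{CKMPSW}.
Cutting a list at the item where a threshold is crossed is the familiar discrete form of cut-and-choose; see, e.g., \cite{Bilo}.

Other work seeks exact fairness under budgets without maximizing the NSW.
Barman et al.~\cite{BKSS} proved that there are allocations that are EF1 both between agents and towards the unallocated items.
Hu, Mei and Zhang~\cite{HMZ} and Lim and Teh~\cite{LT} compute such allocations in polynomial time.

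\section{Preliminaries}

We use the model of \cite{WLG}. There are agents $N=\{1,\dots,n\}$ and a finite set $M$ of items.
Item $g$ has cost $c(g)\ge0$ and value $v_i(g)\ge0$ to agent $i$, whose budget is $B_i>0$. Costs and values extend additively to sets.
An {\em allocation} is a partition $\mathbf X=(X_0,X_1,\dots,X_n)$ of $M$ with $c(X_i)\le B_i$ for all $i\in N$.
The set $X_0$, the {\em charity}, receives any item that the agents discard. We abbreviate $T\setminus\{g\}$ to $T-g$.

\begin{definition}[Max-NSW]
Let $P(\mathbf X)=\{i\in N: v_i(X_i)>0\}$.
An allocation $\mathbf X$ is {\em Max-NSW} if $|P(\mathbf X)|$ is as large as possible, and $\mathbf X$ maximizes $\prod_{i\in P(\mathbf X)}v_i(X_i)$ among the allocations with the same set $P(\mathbf X)$.
\end{definition}

If some allocation has positive NSW, this says exactly that $\mathbf X$ maximizes $\prod_{i\in N}v_i(X_i)$, as in \cite{WLG}.
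Otherwise it is the usual tie-breaking convention of \cite{CKMPSW}. Some convention is necessary in that case, since even giving everything to the charity would maximize the product.

\begin{definition}[EF1]
An allocation $\mathbf X$ is {\em $\alpha$-EF1} if, for all distinct $i,j\in N$, every nonempty $T\subseteq X_j$ with $c(T)\le B_i$ contains an item $g$ with $v_i(X_i)\ge\alpha\cdot v_i(T-g)$.
\end{definition}

\begin{definition}[PO]
An allocation is {\em PO} if no allocation gives every agent at least as much value and some agent more.
\end{definition}

\section{Max-NSW is $\frac14$-EF1 and PO by Cut-and-Choose}

We begin with the guarantee for arbitrary budgets.

\begin{theorem}[\cite{WLG}]\label{thm:quarter}
Every Max-NSW allocation $\mathbf X$ is $\frac14$-EF1 and PO.
\end{theorem}

The constant is tight, as a slight variant of an example in \cite{WLG} shows.

\begin{example}
Two agents have budget $1$ and the same valuation. One large item has cost $1$ and value $1$, and $q\ge2$ small items each have cost $1/q$ and value $4/q$.
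The NSW is at most $1\cdot4$ if the large item is allocated, and at most $2\cdot2$ if it is not.
So it is optimal to give the large item to one agent and all small items to the other. The EF1 ratio of this allocation is $\frac{q}{4(q-1)}$, which tends to $\frac14$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
A Pareto improvement would enlarge $P(\mathbf X)$, or preserve it and raise the product. Hence $\mathbf X$ is PO.

Suppose that agents $i\ne j$ and a nonempty $T\subseteq X_j$ with $c(T)\le B_i$ satisfy $v_i(T-g)>4v_i(X_i)$ for all $g\in T$.
List $T$ in any order. Let $S$ be the shortest prefix with $v_i(S)>2v_i(X_i)$, and let $g$ be its last item. Then
\[
v_i(T\setminus S)\ \ge\ v_i(T-g)-v_i(S-g)\ >\ 2v_i(X_i).
\]
Let agent $j$ keep whichever of $S$ and $X_j\setminus S$ she prefers. This frees one of $T\setminus S$ and $S$, which agent $i$ takes in place of $X_i$.
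Both budgets are respected, $i$ gets more than twice her old value, and $j$ keeps at least half of hers.
This enlarges $P(\mathbf X)$ if $v_i(X_i)=0$, and raises the product otherwise, a contradiction.
\end{proof}

\paragraph{Remark.}
The proof applies word for word to nonnegative sub-additive valuations with $v_i(\emptyset)=0$, the extension treated in the appendix of \cite{WLG}.
It also applies to any constraints under which subsets of feasible bundles are feasible, as in \cite{WCN}.

\section{Sharper Ratios with Large Budgets}

In the proof above, agent $i$ discards her whole bundle. When items are cheap, she can keep most of it.

\subsection{Large Budget Case}

\begin{theorem}\label{thm:large}
Let $\kappa>0$ satisfy $c(g)\le B_i/\kappa$ for all $i\in N$ and $g\in M$, and let $t=1/\sqrt\kappa$.
Every Max-NSW allocation $\mathbf X$ is $\alpha$-EF1, where
\[
\alpha=\frac{1}{1+(1+t)^2}\ \ge\ \frac12-\frac{1}{2\sqrt\kappa}.
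\]
\end{theorem}

The displayed inequality holds because $(1-t)\big(1+(1+t)^2\big)=2-t^2-t^3\le2$.
The theorem implies the ratio $\frac12-\frac{5}{\kappa^{1/4}}$ of \cite{WLG}, which is smaller than ours for $\kappa\ge1$ and negative for $\kappa<1$.
The next example shows that the new rate of convergence is the true one.

\begin{example}\label{ex:rate}
Let $\kappa\ge2$ be an integer and $\lambda=2+2/\sqrt\kappa$. Two agents each have budget $\kappa(\kappa+1)$. The items form two groups, with the following costs and values per item.
\begin{center}
\begin{tabular}{ccccc}
\toprule
group & number of items & $c$ & $v_1$ & $v_2$\\
\midrule
$M_1$ & $\kappa+1$ & $\kappa$ & $1$ & $0$\\
$M_2$ & $\kappa$ & $\kappa+1$ & $\lambda$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The budget-cost ratio is $\kappa$. Among allocations in which agent $1$ gets nothing from $M_2$, the unique best is $X_1=M_1$, $X_2=M_2$, with NSW $\kappa(\kappa+1)$.
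If agent $1$ gets $r\ge1$ items of $M_2$, she can afford at most $\kappa$ items in total, so the NSW is at most
\[
\big(\kappa+(\lambda-1)r\big)(\kappa-r)
=\kappa^2+2r\sqrt\kappa-(\lambda-1)r^2
<\kappa^2+2r\sqrt\kappa-r^2
\le\kappa^2+\kappa .
\]
Thus $X_1=M_1$, $X_2=M_2$ is the only Max-NSW allocation. Agent $1$ can afford $M_2$, so its EF1 ratio is
\[
\frac{\kappa+1}{\lambda(\kappa-1)}=\frac12-\frac1{2\sqrt\kappa}+O\Big(\frac1\kappa\Big).
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:large}}

We need one fact, also used in \cite{WLG}: an agent can free a fraction $s$ of her budget while losing little more than a fraction $s$ of her value. Its proof is in Section~\ref{sec:room}.

\begin{lemma}\label{lem:room}
Let $X$ be a set of items with $c(X)\le1$, each costing at most $\varepsilon$, and let $v$ be a nonnegative additive valuation.
For every $s\in[0,1]$ there is $A\subseteq X$ with $c(A)\le1-s$ and $v(A)\ge(1-s-\varepsilon)\,v(X)$.
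\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that agents $i\ne j$ and a nonempty $T\subseteq X_j$ with $c(T)\le B_i$ satisfy
\[
v_i(T-g)>\big(1+(1+t)^2\big)\,v_i(X_i)\qquad\text{for all }g\in T.
\]
Then $v_i(X_i)>0$ by Theorem~\ref{thm:quarter}. Also $v_j(X_j)>0$, or else giving $T$ to $i$ in place of $X_i$ would be a Pareto improvement.
Rescale values and costs so that $v_i(X_i)=v_j(X_j)=B_i=1$. Every item now costs at most $t^2$.

Define the {\em net value} $d(S)=v_i(S)-c(S)$, which is additive but may be negative. Since $c(T)\le1$,
\begin{equation}\label{eq:net}
d(T)>(1+t)^2,\qquad\text{and}\qquad d(T-g)>(1+t)^2\quad\text{for all }g\in T.
\end{equation}

\smallskip\noindent{\em Sort.}
List the items $g\in T$ in nonincreasing order of $d(g)/d(T)-v_j(g)$.
These numbers have sum $1-v_j(T)\ge0$ and the largest come first, so all their prefix sums are nonnegative. That is,
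\begin{equation}\label{eq:prefix}
v_j(S)\le d(S)/d(T)\qquad\text{for every prefix }S.
\end{equation}

\smallskip\noindent{\em Cut.}
Let $S$ be the shortest prefix with $d(S)>t^2+t$, which exists by \eqref{eq:net}, and let $g$ be its last item. Then
\[
d(T\setminus S)=d(T-g)-d(S-g)>(1+t)^2-(t^2+t)=1+t.
\]
So we can write $d(S)=t^2+x$ and $d(T\setminus S)=1+y$ with $x,y>t$.

\smallskip\noindent{\em Move.}
Lemma~\ref{lem:room} gives $A\subseteq X_i$ with $c(A)\le1-c(S)$ and $v_i(A)\ge1-c(S)-t^2$.
The bundles $X_i'=A\cup S$ and $X_j'=X_j\setminus S$ respect the budgets. Using \eqref{eq:prefix} for agent $j$, their values are
\[
v_i(X_i')\ge1-t^2+d(S)=1+x,
\qquad
v_j(X_j')\ge\frac{d(T\setminus S)}{d(T)}=\frac{1+y}{1+x+y+t^2}.
\]
Since $xy>t^2$,
\[
v_i(X_i')\cdot v_j(X_j')\ \ge\ \frac{1+x+y+xy}{1+x+y+t^2}\ >\ 1\ =\ v_i(X_i)\cdot v_j(X_j).
\]
All other agents keep their bundles, so $\mathbf X$ is not Max-NSW, a contradiction.
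\end{proof}

\subsection{Proof of Lemma~\ref{lem:room}}\label{sec:room}

\begin{proof}
Lay the items of $X$ end to end on a circle of circumference $1$, item $g$ as an arc of length $c(g)$.
Place an arc $I$ of length $s$ uniformly at random, and let $A$ consist of the items whose arcs miss $I$.
Then $c(A)\le1-s$ always holds.
Item $g$ meets $I$ with probability at most $s+c(g)\le s+\varepsilon$, so $\mathbb E[v(A)]\ge(1-s-\varepsilon)\,v(X)$.
Some position of $I$ therefore gives the required set.
\end{proof}

\section{Discussion and Future Directions}

Both main guarantees of \cite{WLG} follow from a single cut of the envied set.
Together, Theorem~\ref{thm:large} and Example~\ref{ex:rate} show that the worst-case EF1 ratio of a Max-NSW allocation is $\frac12-\frac1{2\sqrt\kappa}+O(\frac1\kappa)$.
In both proofs agent $j$ only gives up items, so only the costs faced by agent $i$ matter. The theorems therefore also hold when costs depend on the agent, as in the model of \cite{BKSS}.

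Two questions remain.
The first is the exact ratio for small $\kappa$. A warm-up lemma in \cite{WLG}, separate from the two main theorems, gives $3/11$ for $\kappa\ge2$. Theorem~\ref{thm:large} exceeds this value once $\kappa\ge5/2$, but does not reach it at $\kappa=2$.
The second is whether a single cut can also simplify and sharpen the bound $1-4/\kappa^{1/4}$ of \cite{GLW} for identical valuations.

\end{document}
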